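# A short proof of the Kondo–Saito tensor product rules for restricted quantum $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondo and Saito decomposed all tensor products of indecomposable modules over $\overline U_q(\mathfrak{sl}_2)$ at a primitive $2p$-th root of unity, and deduced that the module category is not braided for $p\ge3$. We give a short proof of the full result, including all band parameters and all projective summands. It rests on one $q$-binomial coefficient and one endomorphism that is either zero or invertible.

## 1. Introduction

**Known results.** The indecomposable modules of $\overline U_q(\mathfrak{sl}_2)$ were classified by Suter [S]; see also [X, FGST]. Suter also decomposed products of simple and projective modules. The remaining products were found by Kondo and Saito [KS], and the Green ring was later computed by Su and Yang [SY].

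The difficulty lies in the band modules $\mathcal E(n;\lambda)$. The proof in [KS] first constructs explicit submodules of $\mathcal E(1;\lambda)\otimes X$ for $\dim X\le2$. It then inducts on $\dim X$, computes the duals of all band modules, and inducts on $n$. Summands are identified from a table of $\operatorname{Ext}^1$ dimensions obtained by Auslander–Reiten theory.

The analogous problem for Drinfeld doubles of Taft algebras and their generalizations is solved in [CMS] and, modulo projectives, in [EGST]. Those categories are braided. The homological approach of [EGST] also uses Auslander–Reiten sequences, $\operatorname{Ext}^1$ computations and induction on length.

**What is new.** The formulas are those of [KS]. The contribution is the proof, which has three main steps.

1. Lemma 2 tensors an arbitrary Kronecker module with an arbitrary nonprojective simple module in a single calculation, on either side.
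2. Lemma 3 multiplies two band modules of arbitrary lengths directly.
3. Lemma 4 recovers the projective summands of all products from one counting formula.

No Ext group is computed. We use no Auslander–Reiten theory, no duals of band modules, and no induction in any formula involving band modules. Apart from textbook facts, we import only the list of indecomposable modules, which is needed to state the theorem. Suter's formula for two simple modules is reproved in the appendix.

**Borrowed ideas.** Treating string modules as syzygies of simple modules is standard and is used in [KS, EGST]. Writing a module as the product of a principal-block module and a simple module appears in [EGST]. Lemma 3 is modelled on Carlson's modules $L_\zeta$; see [B, §5.9].

## 2. The modules and the theorem

Let $k$ be algebraically closed of characteristic $0$, let $p\ge2$, and let $q$ be a primitive $2p$-th root of unity. Put $[n]=(q^n-q^{-n})/(q-q^{-1})$, so that $[p-n]=[n]$. The Hopf algebra $\overline U=\overline U_q(\mathfrak{sl}_2)$ is defined by
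$$KE=q^2EK,\quad KF=q^{-2}FK,\quad EF-FE=\frac{K-K^{-1}}{q-q^{-1}},\quad E^p=F^p=0,\quad K^{2p}=1,$$
$$\Delta E=E\otimes K+1\otimes E,\qquad \Delta F=F\otimes1+K^{-1}\otimes F,\qquad \Delta K=K\otimes K.$$

All modules are finite dimensional. We write $nZ$ for a direct sum of $n$ copies of $Z$, and $[Z:S]$ for a composition multiplicity. As for any finite-dimensional Hopf algebra:

- projective and injective modules coincide;
- a tensor product with a projective factor is projective;
- the syzygy $\Omega$ (the kernel of the projective cover) permutes the nonprojective indecomposable modules.

### The list of modules

The following description is from [S] and [FGST, §§1–2 and Appendix A].

**Simple modules.** These are the $X_s^\alpha$ with $1\le s\le p$ and $\alpha=\pm1$. The module $X_s^\alpha$ has a basis $x_0,\dots,x_{s-1}$ with
$$Kx_i=\alpha q^{s-1-2i}x_i,\qquad Fx_i=x_{i+1},\qquad Ex_i=\alpha[i][s-i]x_{i-1}\qquad(x_{-1}=x_s=0).$$
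We write $x_*$ for the last basis vector. Comparing highest weights shows that each simple module is self-dual.

The modules $P_p^\alpha:=X_p^\alpha$ are projective. An undecorated $X$ always means some $X_s^\alpha$ with $s<p$. Its *partner* is $\tilde X=X_{p-s}^{-\alpha}$, with basis $\tilde x_j$.

**Projective covers.** The projective cover $P_X=P_s^\alpha$ has underlying space $X\oplus\tilde X\oplus\tilde X\oplus X$, with bases $x_i,u_j,u'_j,z_i$. The action is that of the direct sum, plus the extra terms
$$F:\ x_*\mapsto u_0,\ \ u'_*\mapsto z_0;\qquad E:\ x_0\mapsto u'_*,\ \ u_0\mapsto z_*,\ \ x_i\mapsto z_{i-1}\ (i>0).$$
Its Loewy layers are $X,\ 2\tilde X,\ X$.

**Kronecker modules.** Let $R=(f,e\colon V\to W)$ be a pair of linear maps. Define
$$\Phi_X(R)=\Phi_X(f,e)=(V\otimes X)\oplus(W\otimes\tilde X),$$
with the direct sum action, except that
$$F(v\otimes x_*)=fv\otimes\tilde x_0,\qquad E(v\otimes x_0)=ev\otimes\tilde x_*.$$

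The nonprojective indecomposable modules are exactly the $\Phi_X(R)$ with $R$ indecomposable. By Kronecker's classification they are, for $n\ge1$:

- $\mathcal W_X(n)$, from the unique indecomposable $R$ with $(\dim V,\dim W)=(n,n-1)$;
- $\mathcal M_X(n)$, from the unique indecomposable $R$ with dimension vector $(n-1,n)$;
- $\mathcal E_X(n;\lambda)$ for $\lambda\in\mathbb P^1(k)$, from $R(n;\lambda)$ with dimension vector $(n,n)$.

Here $R(n;[c:1])=(c+J,1)$ and $R(n;[1:0])=(1,J)$, where $J$ is a nilpotent Jordan block. The only repetition in this list is $\mathcal W_X(1)=X=\mathcal M_{\tilde X}(1)$.

For $X=X_s^\alpha$ we also write $\mathcal W_s^\alpha,\mathcal M_s^\alpha,\mathcal E_s^\alpha$, as in [KS]. For $c\ne0$ put $c[\lambda_1:\lambda_2]=[c\lambda_1:\lambda_2]$. Multiplying $f$ by $c$, or $e$ by $c^{-1}$, turns $R(n;\lambda)$ into $R(n;c\lambda)$ up to isomorphism.

### Statement

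Put
$$I_{s,s'}=\{t:\ |s-s'|<t<\min(s+s',\,2p-s-s'),\ \ s+s'+t\text{ odd}\},$$
$$Q_j^\gamma=\bigoplus_{2p-j<t\le p,\ \ j+t\text{ odd}}P_t^\gamma .$$
The definition gives $I_{s,s'}=I_{s',s}$ and $I_{p-s,s'}=p-I_{s,s'}$.

**Theorem** (Suter, Kondo–Saito). *Let $\alpha,\beta=\pm1$ and $\gamma=\alpha\beta$.*

**(a)** *For $1\le s,s'\le p$,*
$$X_s^\alpha\otimes X_{s'}^\beta\cong\bigoplus_{t\in I_{s,s'}}X_t^\gamma\ \oplus\ Q_{s+s'}^\gamma.$$

**(b)** *If $P$ is projective, then $P\otimes Z\cong Z\otimes P\cong\bigoplus_S P\otimes S$, where $S$ runs over the composition factors of $Z$ with multiplicity. For $s<p$ and $s'\le p$,*
$$P_s^\alpha\otimes X_{s'}^\beta\cong\bigoplus_{t\in I_{s,s'}}P_t^\gamma\ \oplus\ 2Q_{s+s'}^\gamma\oplus2Q_{p-s+s'}^{-\gamma}.$$

**(c)** *Let $A=\Phi_{X_s^\alpha}(R)$ and $B=\Phi_{X_{s'}^\beta}(R')$, where $R,R'$ are indecomposable with dimension vectors $(a_0,a_1)$ and $(b_0,b_1)$. Then*
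$$A\otimes B\cong\bigoplus_{t\in I_{s,s'}}\bigl(C_t\oplus rP_t^\gamma\bigr)\oplus a_0b_0Q_{s+s'}^{\gamma}\oplus a_0b_1Q_{p+s-s'}^{-\gamma}\oplus a_1b_0Q_{p-s+s'}^{-\gamma}\oplus a_1b_1Q_{2p-s-s'}^{\gamma},$$
*with $C_t$ and $r$ as in the table below. There $l=\min(m,n)$ and*
$$\lambda_t=\beta\,\frac{[s]}{[t]}\,\lambda,\qquad \mu_t=(-1)^{s-1}\alpha^{p-1}\,\frac{[s']}{[t]}\,\mu .$$

| Types of $A,B$ | $C_t$ | $r$ |
|---|---|---|
| $\mathcal W(m),\mathcal W(n)$ | $\mathcal W_t^\gamma(m+n-1)$ | $(m-1)(n-1)$ |
| $\mathcal M(m),\mathcal M(n)$ | $\mathcal M_{p-t}^{-\gamma}(m+n-1)$ | $(m-1)(n-1)$ |
| $\mathcal M(m),\mathcal W(n)$ in either order, $m\ge n$ | $\mathcal M_t^\gamma(m-n+1)$ | $m(n-1)$ |
| $\mathcal M(m),\mathcal W(n)$ in either order, $m\le n$ | $\mathcal W_{p-t}^{-\gamma}(n-m+1)$ | $(m-1)n$ |
| $\mathcal E(m;\lambda),\mathcal W(n)$ | $\mathcal E_t^\gamma(m;\lambda_t)$ | $m(n-1)$ |
| $\mathcal E(m;\lambda),\mathcal M(n)$ | $\mathcal E_{p-t}^{-\gamma}(m;-\lambda_t)$ | $m(n-1)$ |
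| $\mathcal W(m),\mathcal E(n;\mu)$ | $\mathcal E_t^\gamma(n;\mu_t)$ | $(m-1)n$ |
| $\mathcal M(m),\mathcal E(n;\mu)$ | $\mathcal E_{p-t}^{-\gamma}(n;-\mu_t)$ | $(m-1)n$ |
| $\mathcal E(m;\lambda),\mathcal E(n;\mu)$, $\lambda_t=\mu_t$ | $\mathcal E_t^\gamma(l;\lambda_t)\oplus\mathcal E_{p-t}^{-\gamma}(l;-\lambda_t)$ | $mn-l$ |
| $\mathcal E(m;\lambda),\mathcal E(n;\mu)$, $\lambda_t\ne\mu_t$ | $0$ | $mn$ |

**(d)** *We have $Z\otimes Z'\cong Z'\otimes Z$ if $p=2$, or if neither module has a summand of type $\mathcal E$. For $p\ge3$ this fails for some $Z,Z'$. Hence for $p\ge3$ the module category admits no braiding, and $\overline U$ has no universal $R$-matrix.*

Part (a) is proved in the appendix, independently of what follows. We use it freely.

## 3. String modules

Let $\mathcal G$ be the stable Green ring. It has the nonprojective indecomposable modules as a $\mathbb Z$-basis, its operations are $\oplus$ and $\otimes$, and projective modules are set to zero. Juxtaposition denotes multiplication in $\mathcal G$.

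**Lemma 1.** *For $n\ge1$,*
$$\Omega\mathcal W_X(n)\cong\mathcal W_{\tilde X}(n+1),\qquad\Omega\mathcal M_X(n+1)\cong\mathcal M_{\tilde X}(n),\qquad\Omega\mathcal E_X(n;\lambda)\cong\mathcal E_{\tilde X}(n;-\lambda).$$

*Proof.* In each case $W=fV+eV$. So a projective cover $V\otimes P_X\to\Phi_X(R)$ is given by
$$v\otimes x_i\mapsto v\otimes x_i,\quad v\otimes u_j\mapsto fv\otimes\tilde x_j,\quad v\otimes u'_j\mapsto ev\otimes\tilde x_j,\quad v\otimes z_i\mapsto0.$$
Its kernel is $\Phi_{\tilde X}(R^\sharp)$, where
$$V^\sharp=\{(v,v'):fv+ev'=0\},\quad W^\sharp=V,\quad f^\sharp(v,v')=v',\quad e^\sharp(v,v')=v.$$
The kernel is indecomposable, and $R^\sharp$ has dimension vector $(2\dim V-\dim W,\ \dim V)$. This gives the first two formulas.

In the third case $f$ and $e$ are commuting matrices, one of them invertible. Thus $v\mapsto(ev,-fv)$ identifies $(-f,e)$ with $R^\sharp$. ∎

Let $\mathbf 1=X_1^+$ be the trivial module. Its partner is $Y=X_{p-1}^-$, with basis $y_j$. Since $I_{p-1,s}=\{p-s\}$, part (a) gives $YX=XY=\tilde X$ in $\mathcal G$. In particular $Y^2=1$.

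Put $\omega=\Omega\mathbf1$. Tensoring the projective cover of $\mathbf 1$ with $Z$ gives $\omega Z=Z\omega=\Omega Z$ in $\mathcal G$. So $\omega$ is central and invertible. The element
$$L=\omega Y$$
is therefore invertible and commutes with all simple modules. The first two formulas of Lemma 1 now read
$$\mathcal W_X(n)=L^{n-1}X,\qquad\mathcal M_X(n)=L^{1-n}YX.\tag{1}$$

## 4. Tensoring with a simple module

For $X=X_s^\alpha$ put
$$d_X=\alpha[s],\qquad\varepsilon_X=(-1)^{s-1}\alpha^p.$$
These are the trace of $K$ on $X$ and the scalar by which $K^p$ acts on $X$. Note that $d_{\tilde X}=-d_X\neq0$.

**Lemma 2.** *For every pair $f,e\colon V\to W$, we have in $\mathcal G$*
$$\Phi_{\mathbf1}(f,e)\,X=\Phi_X(f,\,d_Xe),\qquad X\,\Phi_{\mathbf1}(f,e)=\Phi_X(f,\,\varepsilon_Xd_Xe).$$

*Proof.* We write down the projections of $Y\otimes X$ and $X\otimes Y$ onto $\tilde X$, and then divide by their kernels.

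The vector $\tilde x_0\otimes x_0$ is killed by $E$ and has weight $-q^{p-2}$. Apply the $q$-binomial formula
$$\Delta(F^n)=\sum_jq^{j(n-j)}\begin{bmatrix}n\\j\end{bmatrix}F^{n-j}K^{-j}\otimes F^j$$
to it with $n=p-2$. Only the term $j=s-1$ survives, the powers of $q$ cancel, and
$$\begin{bmatrix}p-2\\s-1\end{bmatrix}=\frac{[2][3]\cdots[s]}{[1][2]\cdots[s-1]}=[s].$$
One more application of $F$ gives zero. Hence $\tilde x_0\otimes x_0$ generates a copy of $Y$, and so does $x_0\otimes\tilde x_0$, by exchanging $X$ and $\tilde X$. We obtain homomorphisms
$$\begin{aligned}
\iota&\colon Y\to\tilde X\otimes X,& y_0&\mapsto\tilde x_0\otimes x_0,& y_*&\mapsto(-\alpha)^{s-1}[s]\,\tilde x_*\otimes x_*,\\
\iota'&\colon Y\to X\otimes\tilde X,& y_0&\mapsto x_0\otimes\tilde x_0,& y_*&\mapsto\alpha^{p-s-1}[s]\,x_*\otimes\tilde x_*.
\end{aligned}$$

Self-duality gives a nondegenerate invariant pairing $\langle\ ,\ \rangle\colon X\otimes X\to\mathbf1$. By weights, $\langle x_i,x_j\rangle=0$ unless $i+j=s-1$. Normalize it by $\langle x_0,x_*\rangle=1$. Invariance under $F$ says
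$$\langle x_{i+1},x_j\rangle=-\alpha q^{2i+1-s}\langle x_i,x_{j+1}\rangle.$$
Thus $\langle x_*,x_0\rangle=(-\alpha)^{s-1}q^{1-s}$, and
$$\langle x_*,Kx_0\rangle=\langle K^{-1}x_*,x_0\rangle=\sigma,\qquad\text{where }\sigma=\alpha(-\alpha)^{s-1}.$$

Applying $\iota$ or $\iota'$ and then the pairing gives nonzero homomorphisms
$$\pi\colon Y\otimes X\to\tilde X,\qquad\pi'\colon X\otimes Y\to\tilde X.$$
By (a), both sources are isomorphic to $\tilde X\oplus Q_{p-1+s}^{-\alpha}$. The summands $P_t^{-\alpha}$ occurring here have $t>p-s$, so they admit no nonzero map to $\tilde X$. Therefore $\ker\pi$ and $\ker\pi'$ are projective.

In $\Phi_{\mathbf1}(f,e)\otimes X=(V\otimes X)\oplus(W\otimes Y\otimes X)$ we have
$$F(v\otimes x)=v\otimes Fx+fv\otimes y_0\otimes x,\qquad E(v\otimes x)=v\otimes Ex+ev\otimes y_*\otimes Kx.$$
The submodule $W\otimes\ker\pi$ is projective, hence injective, so dividing by it does not change the class in $\mathcal G$. In the quotient, the two extra terms become
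$$\langle x_0,x\rangle\,fv\otimes\tilde x_0\qquad\text{and}\qquad(-\alpha)^{s-1}[s]\,\langle x_*,Kx\rangle\,ev\otimes\tilde x_*.$$
So the quotient is exactly $\Phi_X(f,\alpha[s]e)$.

In $X\otimes\Phi_{\mathbf1}(f,e)$ the extra terms are $K^{-1}x\otimes fv\otimes y_0$ and $x\otimes ev\otimes y_*$. Under $\pi'$ they become
$$\langle K^{-1}x,x_0\rangle\,fv\otimes\tilde x_0\qquad\text{and}\qquad\alpha^{p-s-1}[s]\,\langle x,x_*\rangle\,ev\otimes\tilde x_*.$$
So this quotient is $\Phi_X(\sigma f,\alpha^{p-s-1}[s]e)$. Rescale $W$ by $\sigma=\pm1$, and note that $\sigma\alpha^{p-s-1}[s]=\varepsilon_Xd_X$. ∎

Put $T(n;\lambda)=\mathcal E_{\mathbf1}(n;\lambda)$. Lemma 2 gives
$$\mathcal E_X(n;\lambda)=T(n;d_X\lambda)\,X,\qquad X\,T(n;\lambda)=T(n;\varepsilon_X\lambda)\,X.\tag{2}$$
We have $d_Y=-1$ and $\varepsilon_Y=1$. For $T=T(n;\lambda)$, Lemmas 1 and 2 therefore show that $TY$, $YT$ and $\Omega T$ all equal $\mathcal E_Y(n;-\lambda)$. Since $Y^2=1$, we get
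$$\Omega T=YT=TY,\qquad LT=TL=T.\tag{3}$$

## 5. The product of two band modules

**Lemma 3.** *Let $m\le n$, $N=T(m;\mu)$ and $T=T(n;\lambda)$. In $\mathcal G$,*
$$TN=NT=\begin{cases}(1+Y)N&\text{if }\lambda=\mu,\\0&\text{if }\lambda\ne\mu.\end{cases}$$

*Proof.* **Step 1: write $T$ as a kernel.** Put $(\varphi,\psi)=(e,f-ce)$ if $\lambda=[c:1]$, and $(\varphi,\psi)=(f,e)$ if $\lambda=[1:0]$. We use these combinations in place of $(f,e)$ in every Kronecker representation. This affects neither morphisms nor indecomposability.

The representation $R(n;\lambda)$ has bases $v_1,\dots,v_n$ and $w_1,\dots,w_n$ with
$$\varphi v_i=w_i,\qquad\psi v_i=w_{i-1}\qquad(w_0=0).$$
Adjoin a vector $v_{n+1}$ with $\varphi v_{n+1}=0$ and $\psi v_{n+1}=w_n$. The result is Kronecker's indecomposable representation of dimension vector $(n+1,n)$. Hence there is an exact sequence
$$0\longrightarrow T\longrightarrow D\xrightarrow{\ \zeta\ }\mathbf1\longrightarrow0,\qquad D=\mathcal W_{\mathbf1}(n+1).$$
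By (1), $D=L^n$ in $\mathcal G$.

**Step 2: maps $h\colon N\to D$.** In $\Phi_{\mathbf1}(R)$, the space $V$ is the fixed space of $K$, and $W\otimes Y$ is the sum of the other eigenspaces. So $h$ comes from a morphism of Kronecker representations. We claim two things.

*(i) If $\lambda=\mu$, then $\zeta h=0$.* Let $v'_1,\dots,v'_m$ be the standard basis of the space $V$ of $N$. Then $\psi hv'_1=0$ and $\psi hv'_i=\varphi hv'_{i-1}$ for $i>1$. This forces $hv'_i\in\operatorname{span}(v_1,\dots,v_i)$ for each $i$. As $m\le n$, the image of $h$ lies in $T$.

*(ii) If $\lambda\ne\mu$ and $\zeta h=0$, then $h=0$.* Here $h$ maps into $T$, and $\psi$ is invertible on $R(m;\mu)$. On $V$ we thus have
$$h=(\varphi^{-1}\psi)\,h\,(\psi^{-1}\varphi).$$
Since $\varphi^{-1}\psi$ is nilpotent on $R(n;\lambda)$, the map $h$ vanishes on $V$. As $V$ generates $N$, we get $h=0$.

**Step 3: tensor with $N$.** By (3), we may write $D\otimes N=N\oplus P$ with $P$ projective. The module $T\otimes N$ is the kernel of the surjection
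$$\zeta\otimes1\colon N\oplus P\longrightarrow N.$$
Let $\theta\in\operatorname{End}(N)$ be its restriction to the summand $N$. For $g\colon N\to\mathbf1$, let $h_g\colon N\to D$ be the restriction of $1_D\otimes g$ to the same summand. Both sides of
$$g\,\theta=\zeta\,h_g\tag{4}$$
are the restriction of $\zeta\otimes g$, so (4) holds.

We have $\operatorname{Hom}(N,\mathbf1)=V^*$, and $V$ generates $N$. Hence $\theta=0$ if the map $g\mapsto g\theta$ is zero, and $\theta$ is invertible if that map is injective.

*Suppose $\lambda=\mu$.* By (i) and (4), $\theta=0$. Therefore
$$T\otimes N=N\oplus\ker(P\twoheadrightarrow N).$$
Its class is $N+\Omega N=(1+Y)N$.

*Suppose $\lambda\ne\mu$,* and let $g\theta=0$. By (4) and (ii), $h_g=0$, so $1_D\otimes g$ factors through $P$. Tensor on the left with $D'=\mathcal M_Y(n+1)$, whose class is $L^{-n}$. Since $\mathbf 1$ is a summand of $D'\otimes D$, the map $g$ itself factors through a projective module. It therefore lifts to the projective cover $P_{\mathbf1}\to\mathbf 1$.

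If $g\ne0$, the lift $N\to P_{\mathbf1}$ is onto and splits. This is impossible, because $N$ is indecomposable and nonprojective. So $g=0$, and $\theta$ is invertible. Thus $T\otimes N\cong P$.

Finally, (3) is two-sided, so Step 3 applies unchanged with the tensor factors reversed. This gives the same answer for $N\otimes T$. ∎

## 6. The projective summands

Composition factors alone do not determine the projective summands, because $P_X$ and $P_{\tilde X}$ have the same factors. The order of the layers removes this ambiguity.

**Lemma 4.** *Let $I\subseteq\{1,\dots,p-1\}$, $S=\bigoplus_{t\in I}X_t^\gamma$ and $\tilde S=\bigoplus_{t\in I}X_{p-t}^{-\gamma}$. Suppose $Z=Z_0\supseteq Z_1\supseteq Z_2\supseteq0$ has successive quotients*
$$n_0S\oplus H_0,\qquad n_1\tilde S\oplus H_1,\qquad n_2S\oplus H_2,$$
*with all $H_i$ projective. Let $C$ be the sum of the nonprojective summands in an indecomposable decomposition of $Z$. Then*
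$$Z\cong C\oplus H_0\oplus H_1\oplus H_2\oplus\bigoplus_{t\in I}r_tP_t^\gamma,\qquad 2r_t=n_1-[C:X_{p-t}^{-\gamma}].$$

*Proof.* Lift each $H_i$ to a submodule of $Z_i$. The sum of the lifts is direct and injective, so it splits off. Dividing by it, we may assume that all $H_i$ are zero.

By composition factors, an indecomposable projective summand of $Z$ is $P_t^\gamma$ or $P_{p-t}^{-\gamma}$ with $t\in I$. The second kind cannot occur. Its top does not occur in $S$, so it would lie in $Z_1$. Its socle does not occur in $S$, so it would meet $Z_2$ trivially. It would then embed in the semisimple module $Z_1/Z_2$, which is impossible.

Now count the composition factors $X_{p-t}^{-\gamma}$. There are $n_1$ in $Z$, two in $P_t^\gamma$, and none in $P_{t'}^\gamma$ for $t'\neq t$. ∎

## 7. Proof of the theorem

**(b)** A composition series of $Z$ induces filtrations of $P\otimes Z$ and $Z\otimes P$ with projective quotients. These filtrations split, so we may assume that $Z=X_{s'}^\beta$ is simple. The case $P=X_p^\alpha$ is part (a).

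For $P=P_s^\alpha$ with $s<p$, tensor the Loewy series of $P$ with $Z$ on either side. By (a), Lemma 4 applies with $I=I_{s,s'}$ and
$$C=0,\qquad n_1=2,\qquad H_0=H_2=Q_{s+s'}^\gamma,\qquad H_1=2Q_{p-s+s'}^{-\gamma}.$$
This gives the stated formula for both orders.

**(c)** By (1) and (2), in $\mathcal G$ we have $A=aX_s^\alpha$ and $B=bX_{s'}^\beta$. Each of $a,b$ has the form $L^{j-1}$, $L^{1-j}Y$ or $T(j;\nu)$, according as the module has type $\mathcal W(j)$, $\mathcal M(j)$ or $\mathcal E(j;\cdot)$. In the last case $\nu=\alpha[s]\lambda$ for $A$, and $\nu=\beta[s']\mu$ for $B$.

Move $X_s^\alpha$ past $b$ and apply (a):
$$AB=\sum_{t\in I_{s,s'}}a\,\bar b\,X_t^\gamma .$$
Here $\bar b=T(j;\varepsilon_{X_s^\alpha}\nu)$ if $b=T(j;\nu)$, and $\bar b=b$ otherwise.

The product $a\bar b$ is given by $Y^2=1$, by (3) and by Lemma 3. For the ten rows of the table, with $\nu=\alpha[s]\lambda$ and $\nu'=\varepsilon_{X_s^\alpha}\beta[s']\mu$, it equals
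$$L^{m+n-2},\quad L^{2-m-n},\quad L^{n-m}Y,\quad L^{n-m}Y,$$
$$T(m;\nu),\quad T(m;\nu)Y,\quad T(n;\nu'),\quad T(n;\nu')Y,\quad T(l;\nu)(1+Y),\quad0.$$
Since $\nu=\gamma[t]\lambda_t$ and $\nu'=\gamma[t]\mu_t$, formulas (1) and (2) identify $a\bar bX_t^\gamma$ with $C_t$.

It remains to find the projective summands. Let $A_1=a_1X_{p-s}^{-\alpha}\subseteq A$ and $B_1=b_1X_{p-s'}^{-\beta}\subseteq B$ be the submodules in the definition of $\Phi$. Consider the filtration
$$A\otimes B\ \supseteq\ A_1\otimes B+A\otimes B_1\ \supseteq\ A_1\otimes B_1\ \supseteq\ 0.$$
By (a), it satisfies the hypothesis of Lemma 4 with $I=I_{s,s'}$, $n_1=a_0b_1+a_1b_0$ and
$$H_0=a_0b_0Q_{s+s'}^\gamma,\quad H_1=a_0b_1Q_{p+s-s'}^{-\gamma}\oplus a_1b_0Q_{p-s+s'}^{-\gamma},\quad H_2=a_1b_1Q_{2p-s-s'}^\gamma.$$
This gives the stated decomposition, with
$$2r=a_0b_1+a_1b_0-[C_t:X_{p-t}^{-\gamma}].\tag{5}$$
Row by row, the multiplicity in (5) is
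$$m+n-2,\quad m+n-2,\quad m-n+1,\quad n-m+1,\quad m,\quad m,\quad n,\quad n,\quad2l,\quad0.$$
Substituting these values gives the last column of the table.

**(d)** By (b), it suffices to consider nonprojective indecomposable modules $A$ and $B$. The four $Q$-terms in (c), taken together, and the number $a_0b_1+a_1b_0$ are symmetric in $A$ and $B$. So by (5), $A\otimes B\cong B\otimes A$ if and only if $AB=BA$ in $\mathcal G$.

For types $\mathcal W$ and $\mathcal M$ this equality follows from (1) and (a). If $p=2$, then every $\varepsilon_X$ equals $1$. In that case $\mathcal G$ is commutative by (a), (1)–(3) and Lemma 3.

If $p\ge3$, then $[2]\ne0$. For $T=T(1;[1:1])$, Lemma 2 gives
$$TX_2^+=\mathcal E_2^+\bigl(1;[\,1:[2]\,]\bigr)\ne\mathcal E_2^+\bigl(1;[\,1:-[2]\,]\bigr)=X_2^+T.$$
So no braiding exists. ∎

## Appendix. Suter's formula (a)

We include the standard Chebyshev argument. Tensoring with $X_1^-$ on either side is an equivalence that changes the sign of highest weights. It therefore exchanges $X_t^\pm$, and also $P_t^\pm$. So we may take all signs to be $+$ and omit them.

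First,
$$X_s\otimes X_2\cong X_{s+1}\oplus X_{s-1}\qquad(1\le s<p,\ X_0=0).$$
This is clear for $s=1$. For $s\geq2$, give $x_i\otimes x_j$ degree $i+j$. The vector $w=x_0\otimes x_0$ generates $X_{s+1}$. The space of degree one is two-dimensional, so it contains some $w'\ne0$ with $Ew'=0$. Then $F^{s-1}w'$ is killed by $E$ and lies in the line of degree $s$. That line is spanned by $F^sw$, which is not killed by $E$. Thus $F^{s-1}w'=0$, and $w'$ generates $X_{s-1}$. Comparing dimensions proves the claim.

If $P$ is projective, the multiplicity of $P_t$ in $P\otimes X_2$ is
$$\dim\operatorname{Hom}(P\otimes X_2,X_t)=\dim\operatorname{Hom}(P,X_t\otimes X_2).$$
Together with a dimension count, this gives first $X_p\otimes X_2\cong P_{p-1}$. It then gives $P_t\otimes X_2\cong P_{t-1}\oplus P_{t+1}$ for $2\le t<p$, except that $P_p$ occurs twice when $t=p-1$.

In the full Green ring, where projective modules are retained, define $c_0=0$, $c_1=1$ and $c_{j+1}=c_jX_2-c_{j-1}$. The formulas above say that
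$$c_j=X_j\quad(1\le j\le p),\qquad c_{p+j}+c_{p-j}=P_{p-j}\quad(1\le j<p).$$
These Chebyshev polynomials satisfy
$$c_sc_{s'}=c_{|s-s'|+1}+c_{|s-s'|+3}+\dots+c_{s+s'-1}.$$
Pair each term $c_{p+j}$, $j>0$, with the term $c_{p-j}$. These pairs, together with $c_p$ if it occurs, sum to $Q_{s+s'}^+$. The remaining terms are the $X_t$ with $t\in I_{s,s'}$. By Krull–Schmidt, this proves (a). ∎
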